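# The Spin Transition at $\nu=2/3$ from the Electron Hamiltonian: Trading Flux for Spin Texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin transition at $\nu=2/3$ directly for electrons in the lowest Landau level, without a mean-field step. First, we prove that the transition exists in the two-dimensional thermodynamic limit for every repulsive potential whose range is at most a magnetic length. For the pseudopotentials $V_0,V_1$, the Zeeman energy needed for full polarization lies between $V_1/5$ and $4V_1$, whatever the value of $V_0\ge0$. The proof trades one third of the magnetic flux for the Berry flux of a spin texture. Second, we decide between the one-step and two-step scenarios for the hard-core model on thin cylinders. Its magnetization curve converges to that of the spin-1 Heisenberg antiferromagnet, so a partially polarized regime intervenes. Finally, we exhibit repulsive pseudopotentials for which the polarized state needs no Zeeman energy at all. The order of the transition in the plane is not determined here.

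## 1. Introduction

Tilting the magnetic field drives the $\nu=2/3$ Hall liquid from an unpolarized state to a polarized one [1]. Diagonalization of small systems identifies the former with a composite-fermion singlet [2]. Nayak and Wilczek [3] studied the transition by trading flux to reach a Landau level crossing at $\nu=2$. They found two possibilities: a single first-order jump, or two continuous transitions enclosing a partially polarized state. Their argument assumes that the flux trade preserves the physics, and the choice between the scenarios rests on an anisotropy which it does not compute.

At $\nu=2$ the transition is now understood to be direct [4]. At $\nu=2/3$, numerical work on the Coulomb problem also favors a direct jump [5,6]. However, optical experiments show a half-polarized state [7], and extrapolations on the sphere and the torus disagree about its stability [8]. Rigorous work, including the recent progress on the spectral gap [9], has concentrated on polarized Laughlin states. We know of no proof that the spin transition at $\nu=2/3$ even occurs in an infinite system, nor of a controlled determination of its character for electrons. We supply the first in two dimensions and the second on thin cylinders.

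We set the magnetic length to one and place $N=2M/3$ electrons in $M$ orbitals of the lowest Landau level, with
$$H=H_{\rm int}+E_ZN_\downarrow,\qquad H_{\rm int}=\sum_mV_mP_m .$$
Here $P_m\ge0$ counts pairs of relative angular momentum $m$ [10]. The polarization is $p=1-2N_\downarrow/N$. Let $E(k)$ be the lowest eigenvalue of $H_{\rm int}$ with $N_\downarrow=k$. A fully polarized state is a ground state exactly when $E_Z$ is at least the saturation energy
$$E_s=\max_{k\ge1}\frac{E(0)-E(k)}{k}.$$

Several of our ingredients are familiar. Multiplying a filled level by a holomorphic spinor is the standard construction of hard-core skyrmions [11]. Theta-function spinors describe skyrmion crystals [12], and similar states appear in work on rhombohedral graphene [13]. Skyrmion crystals and polarized liquids were compared numerically near $\nu=1$ in [14]. The closest precedent for Section 3 is the perturbative finding of Nakagawa and Furukawa [15] that two-component *bosons* at $\nu=2$ form a spin-1 chain on a thin torus. Our expansion of the cylinder wavefunction is in the spirit of [16].

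## 2. Relating $\nu=2/3$ to $\nu=1$

Let $\Lambda$ be the triangular lattice with cell area $3\pi$. We work on the tori $\mathbb R^2/2K\Lambda$, for which $M=6K^2$ and $N=4K^2$, and let $K\to\infty$. Suppose that $H_{\rm int}$ comes from an integrable radial potential $V(r)\ge0$, and put
$$I(a)=\int V(r)\,(1-e^{-ar^2})\,d^2r,$$
$$E_-=\frac{1}{4\pi}\Bigl[I(\tfrac12)-\tfrac{27}{20}I(\tfrac13)\Bigr],\qquad E_+=\frac{I(\frac12)}{2\pi}.$$
For the model $V_0P_0+V_1P_1$, with $0\le V_0\le\infty$ and $V_1>0$, read $I(a)=16\pi aV_1$.

**Theorem 1.** *The saturation energy obeys $E_--o(1)\le E_s\le E_++o(1)$. For $0\le E_Z<E_-$, every ground state of definite $N_\downarrow$ has*
$$\frac{N_\downarrow}{N}\ge\frac{E_--E_Z}{2(E_+-E_Z)}-o(1).$$

Whenever $E_->0$, the polarization is therefore exactly one at large $E_Z$ and extensively reduced at small $E_Z$. There is a true zero-temperature transition at a positive Zeeman energy. Three cases are worth recording.

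- For $V_0P_0+V_1P_1$, we have $E_-=V_1/5$ and $E_+=4V_1$.
- For any nonzero $V\ge0$ supported in $r\le1$, we have $E_->0$. With $v=e^{-r^2/6}\ge0.846$, the weight multiplying $V$ is $(1-v)[v^2-0.35(1+v)]$, which is positive for $r>0$.
- For the Coulomb force screened by gates at distance $\lambda$ on both sides, $E_-\ge\lambda^3(1-16\lambda^2)/30$ in Coulomb units. To see this, write $V_q=2\pi\tanh(q\lambda)/q$. Then $I(a)$ is the average of $V_{q=0}-V_q$ with $q^2$ exponentially distributed with mean $4a$. Now use $x-x^3/3\le\tanh x\le x-x^3/3+2x^5/15$.

We will need some standard facts about a torus with $n$ flux quanta in a field $B$. For $\mathbf q$ in its reciprocal lattice, the projection of $e^{i\mathbf q\cdot\mathbf r}$ is $e^{-q^2/4B}t_{\mathbf q}$, where $t_{\mathbf q}$ is a unitary magnetic translation. These translations act irreducibly. The operator $t_{\mathbf q}$ is a phase when $\mathbf q/n$ is a reciprocal vector, and it is traceless otherwise.

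*The polarized state.* Write the interaction of up spins in terms of holes [17]:
$$H_{\uparrow\uparrow}=E_{\rm full}-\mu N_h+H_{\rm holes},\qquad \mu=2E_{\rm full}/M .$$
The one-body term is a multiple of $N_h$ by irreducibility, and $H_{\rm holes}$ is again a sum of positive pair operators. A filled level has pair correlation $1-e^{-r^2/2}$, so $\mu\to E_+$. Since $N_h=M/3$,
$$E(0)\ge\mu N/4. \tag{1}$$

The lowest eigenvalue of $H_{\rm holes}$ cannot decrease when a hole is added, as one sees by tracing out one hole. Dropping the positive interactions that involve down spins, we obtain
$$E(k)\ge E(0)-\mu k. \tag{2}$$

*The textured state.* Lowest-level wavefunctions in fields $1/3$ and $2/3$ multiply to give a lowest-level wavefunction in field one. We assign the field $1/3$ to the spin, so that the remaining field is at filling one.

In field $1/3$, the small torus $\mathbb R^2/2\Lambda$ carries two orthonormal states $\xi_1,\xi_2$. Form the spinor $\xi=\sqrt{6\pi}\,(\xi_1,\xi_2)$ and its density $W=|\xi|^2$. By the trace rule above, $W$ has mean one and its Fourier components lie on the reciprocal lattice $\Lambda^*$. On that lattice $q^2=8\pi Q/3\sqrt3$, with $Q=i^2+ij+j^2$. Hence
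$$|W_{\mathbf q}|=y^{2Q},\qquad y=e^{-\pi/\sqrt3}=0.16303\ldots$$
The nonzero values $Q=1,3,4$ occur six times each, and later shells are negligible at the accuracy quoted. Summing gives
$$|W-1|<0.16,\qquad \overline{(W-1)^2}<0.00425, \tag{3}$$
where the bar is a spatial average.

In field $2/3$ the large torus carries exactly $N$ states. Choose their boundary phases so that multiplication by $\xi$ gives the electron boundary conditions. Projected onto these states, $W$ becomes $\sum_{\mathbf q}W_{\mathbf q}y^Qt_{\mathbf q}$. Let $\phi_k$ and $w_k$ be its eigenvectors and eigenvalues. The same lattice sums give, for large $K$,
$$|w_k-1|<0.0261,\qquad \frac1N\sum_k(w_k-1)=o(1),\qquad \frac1N\sum_k(w_k-1)^2<1.13\times10^{-4}. \tag{4}$$

The spinors $\xi\phi_k/\sqrt{w_k}$ are orthonormal. Our trial state is their Slater determinant,
$$\Psi\propto\det[\phi_k(\mathbf r_i)]\ \prod_i\xi(\mathbf r_i).$$
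It vanishes whenever two electrons meet, whatever their spins. Thus $P_0\Psi=0$.

*Its energy.* Define
$$R_k(\mathbf r,\mathbf r')=\tfrac12\sum_l|\phi_k(\mathbf r)\phi_l(\mathbf r')-\phi_l(\mathbf r)\phi_k(\mathbf r')|^2 .$$
The spin-summed pair density $\rho_2$ of $\Psi$ is the same double sum with weights $W(\mathbf r)W(\mathbf r')/w_kw_l$. Since $1/w_kw_l\le(w_k^{-2}+w_l^{-2})/2$,
$$\rho_2(\mathbf r,\mathbf r')\le W(\mathbf r)W(\mathbf r')\sum_kw_k^{-2}R_k(\mathbf r,\mathbf r').$$

Fix $\mathbf d=\mathbf r'-\mathbf r\neq0$, and regard $R_k(\mathbf r,\mathbf r+\mathbf d)$ as an unnormalized probability distribution for $(k,\mathbf r)$. Both marginals are simple.

- The integral over $\mathbf r$ is a Hermitian form in $\phi_k$ that is invariant under magnetic translations. It is therefore independent of $k$.
- The sum over $k$ is the pair density of a filled level, $(3\pi)^{-2}(1-e^{-d^2/3})(1+o(1))$, with $d$ the distance on the torus. The relative error is uniform. Indeed, the image terms and their derivatives are exponentially small, and the exact pair density also vanishes quadratically at $d=0$.

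Let $\mathbb E$ denote the average in this distribution, and put $Z=W(\mathbf r)W(\mathbf r+\mathbf d)$. From (3) and the Schwarz inequality,
$$\mathbb EZ<1.0043,\qquad \bigl[\mathbb E(Z-1)^2\bigr]^{1/2}<2.16\sqrt{0.00425}+o(1)<0.141 .$$
From (4) and Taylor's theorem,
$$\mathbb E(w^{-2}-1)<0.0004,\qquad \bigl[\mathbb E(w^{-2}-1)^2\bigr]^{1/2}<0.024 .$$
Consequently
$$\mathbb E(w^{-2}Z)=\mathbb EZ+\mathbb E(w^{-2}-1)+\mathbb E\bigl[(w^{-2}-1)(Z-1)\bigr]<1.009 .$$
We conclude that, for large $K$ and every $\mathbf d$,
$$\int\rho_2(\mathbf r,\mathbf r+\mathbf d)\,d^2r\le1.01\,\frac{N}{3\pi}\,(1-e^{-d^2/3}). \tag{5}$$

Integrating against $V/2$ gives
$$\langle H_{\rm int}\rangle_\Psi\le\frac{1.01\,N}{6\pi}\,I(\tfrac13). \tag{6}$$
This holds for the pseudopotential model as well. On states annihilated by $P_0$, the operator $P_1$ acts as the potential $4\pi\nabla^2\delta$, and we compare the terms of order $d^2$ in (5).

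Every spin multiplet has a member with $N_\downarrow=N/2$, so (6) bounds $E(N/2)$. Together with (1), and $1.01/3<27/80$, this gives
$$E(0)-E(N/2)\ge\tfrac N2\,(E_--o(1)). \tag{7}$$
Equations (2) and (7) are the two bounds on $E_s$. A ground state with $N_\downarrow=k$ has energy at least $E(0)-(\mu-E_Z)k$ and at most $E(N/2)+E_ZN/2$. Comparing these proves the last assertion. ∎

For the $V_0,V_1$ model the comparison is easy to state. The conjugate Laughlin state costs exactly $V_1$ per electron, while the texture costs less than $0.9\,V_1$.

## 3. The Transition on a Thin Cylinder

We now ask how the polarization is acquired. Take a cylinder of circumference $L$, and set
$$\kappa=2\pi/L,\qquad \epsilon=e^{-\kappa^2/2}.$$
Place $2n$ electrons in the orbitals $1,\dots,3n$, with the untruncated interaction $V_0P_0+V_1P_1$. We assume $V_0\ge2\kappa^2V_1$. This includes the hard-core model $V_0=\infty$, which is the short-range limit of a repulsive potential. Define
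$$u=2\sqrt{2/\pi}\,\kappa^3V_1,\qquad J=u\epsilon^4,\qquad E_Z=hJ .$$

Let $F_b$ be the ground state energy of the open spin-1 chain
$$\sum_{i=1}^{b-1}(3+\mathbf S_i\cdot\mathbf S_{i+1})+h\sum_{i=1}^b(1-S^z_i), \tag{8}$$
and let $f(h)=\lim F_b/b$. Each bond lies between $1$ and $4$. Cutting and joining chains therefore shows that the limit exists and that
$$bf-4\le F_b\le bf .$$
Below, $C$ denotes absolute constants.

**Theorem 2.** *For small $\epsilon$ and $0\le h\le5$, the electronic ground state energy $\mathcal E_n$ obeys*
$$\limsup_{n\to\infty}\left|\frac{\mathcal E_n}{nJ}-\epsilon^{-3}-f(h)\right|\le C\epsilon . \tag{9}$$
*For $0<h<5$, every limiting value $p(h)$ of the ground state polarization, as $n\to\infty$ and then $\epsilon\to0$, satisfies*
$$p\le\frac h2,\qquad\quad 1-\frac{5}{2h}\le p\le\frac{4+h}{8}\quad(h\le4),\qquad\quad p=1\quad(h\ge4).$$
*Moreover $p(h)\to1$ as $h\uparrow4$.*

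Thus on every sufficiently thin cylinder, of unbounded length, there is a range of Zeeman energies in which $p$ stays away from both $0$ and $1$. A direct jump from singlet to polarized state is excluded. Any jump into the polarized state has a size that vanishes with $\epsilon$.

The picture behind the theorem is the occupation pattern $011\,011\dots$, in which the hard core locks each adjacent pair into a triplet. Other patterns compete at the same order $\epsilon^4$, so the picture needs a proof.

*The Hamiltonian.* Let $a_{jd\alpha}$ and $b_{jd}$ annihilate normalized triplet and singlet pairs in the orbitals $j\pm d/2$. Here $j$ is an integer or half-integer, and $\alpha$ labels the triplet component. The pair amplitudes for $m=0,1$ are the first two Hermite functions of $\kappa d/\sqrt2$. This gives
$$\frac{H_{\rm int}}u=\sum_{j,\alpha}\Bigl|\sum_{d>0}d\,\epsilon^{d^2/2}a_{jd\alpha}\Bigr|^2+\frac{V_0}{\kappa^2V_1}\sum_j\Bigl|\frac{b_{j0}}{\sqrt2}+\sum_{d>0}\epsilon^{d^2/2}b_{jd}\Bigr|^2 ,$$
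where $|A|^2=A^\dagger A$ and $d$ has the parity of $2j$.

Let $\mathcal T_d$ and $\mathcal S_d$ count triplet and singlet pairs at distance $d$. In particular, $\mathcal S_0$ counts doubly occupied orbitals. The first sum equals
$$\epsilon\,\mathcal T_1+4\epsilon^4\mathcal T_2+O(\epsilon^5n) \tag{10}$$
in operator norm. We write
$$\mathcal G=4\mathcal T_2+hN_\downarrow .$$

*Lower bound.* In the singlet sum, lower the coefficient to $2$ for half-integer $j$ and to $12\epsilon$ for integer $j$. Using $|A+B|^2\ge\frac12|A|^2-|B|^2$ in the latter terms, the sum is at least $2\epsilon\mathcal S_1+3\epsilon\mathcal S_0-C\epsilon^5n$.

Let $n_i$ be the orbital occupations, and let $z$ count adjacent pairs of empty orbitals. The identity $n_in_{i+1}=n_i+n_{i+1}-1+(1-n_i)(1-n_{i+1})$ gives
$$\mathcal T_1+\mathcal S_1=\sum_in_in_{i+1}\ge n-3+z-2\mathcal S_0 .$$
With $\Delta=z+\mathcal S_0+\mathcal S_1$, we have found
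$$H/u\ge\epsilon\,(n-3+\Delta)+\epsilon^4\mathcal G-C\epsilon^5n. \tag{11}$$

We claim that, in every state,
$$\langle\mathcal G\rangle\ge nf-C\Bigl(\sqrt{n\langle\Delta\rangle}+\langle\Delta\rangle+1\Bigr). \tag{12}$$
Inserting (12) in (11) and minimizing over $\langle\Delta\rangle$ costs only $C\epsilon^7n+O(1)$. This yields the lower half of (9).

To prove (12), note that $\mathcal G$ and $\Delta$ commute with every $n_i$. By concavity of the square root, we may take a state $\psi$ with fixed occupations. Discard the positive terms of $\mathcal G$ that act on doubly occupied orbitals.

The singly occupied orbitals form $B$ maximal blocks, of lengths $\ell$. Let $B_1$ be the number of blocks of length one, and put $q=\sum\max(\ell-2,0)$. There are $n+2\mathcal S_0$ orbitals outside the blocks, and at most $z+2\mathcal S_0$ adjacent pairs among them. Hence
$$n-z-1\le B\le n+2\mathcal S_0+1,\qquad q-B_1=\sum(\ell-2)\ge-6\mathcal S_0-2 . \tag{13}$$

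What remains of $\mathcal G$ is the Zeeman energy, $q$ terms inside the blocks, and a link $3+4\,\mathbf s\cdot\mathbf s'$ between the end spins of blocks separated by one orbital. We add links across the wider gaps, at a cost of at most $4(z+2\mathcal S_0)$. We then convert $\psi$ into a state of $B$ spins one, in three steps.

(i) Let $\eta$ be the sum of $\|\Pi\psi\|$ over the singlet projectors $\Pi$ of adjacent spins within blocks. Then $\eta\le\sqrt{3n\langle\mathcal S_1\rangle}$. The transposition of any two spins in a block is a product of adjacent transpositions, each used at most twice. The singlet amplitude of those two spins is therefore at most twice the sum of the amplitudes between them. In particular, the $q$ interior terms contribute at least $4q-C\eta$.

(ii) In each block with $\ell\ge2$, trace out the interior spins, whose Zeeman energy is nonnegative. On the two end spins, keep the triplet component and replace the singlet component by $\uparrow\uparrow$. By (i), this changes the links and the remaining Zeeman energy by at most $C\eta$ in total. The block is now a spin one, and each end spin acts as $\mathbf S/2$.

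(iii) In each block of length one, apply the isometry $|\!\uparrow\rangle\mapsto|S^z=1\rangle$, $|\!\downarrow\rangle\mapsto|S^z=0\rangle$. This preserves the Zeeman energy. It changes each of the block's two links by the expectation of
$$4(2^{-1/2}-1)(s^xs'^x+s^ys'^y)+(1-2s^z)s'^z .$$
This operator has norm at most $(2-\sqrt2)+1<2$, whether $\mathbf s'$ is an electron spin or $\mathbf S'/2$. The total cost is at most $4B_1$.

The resulting state has energy at least $F_B$ in the chain (8). Therefore
$$Bf-4\le\langle\mathcal G\rangle-4q+4B_1+C(\eta+z+\mathcal S_0).$$
By (13), the long blocks pay for the short ones, and (12) follows.

*Upper bound.* We need a trial state that satisfies the hard-core condition exactly. Let $x$ run along the cylinder, let $\theta$ be the angle around it, and put $\zeta=e^{\kappa x+i\theta}$. The normalized orbital $j$ is a $j$-independent multiple of $\epsilon^{j^2}\zeta^je^{-x^2/2}$.

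Divide $n$ spins one into segments of length $b$, and let $\chi$ be the product of the ground states of (8) on these segments. Realize spin $c$ as the triplet of electrons $2c-1$ and $2c$. Omitting Gaussians, take
$$\Psi=\prod_i\zeta_i\prod_{i<k}(\zeta_i-\zeta_k)\ \ {\rm Sym}\Bigl[\prod_{c=1}^n(\zeta_{2c-1}\zeta_{2c})^c\,\chi\Bigr].$$
The symmetrization acts on positions and spins together. Again $P_0\Psi=0$.

Expand the Vandermonde factor. The terms are labelled by ordered partitions $A=(A_1,\dots,A_n)$ of $\{1,\dots,2n\}$ into pairs. In such a term, triplet $c$ occupies the orbitals $a+c$ with $a\in A_c$. Put
$$U_c=A_1\cup\dots\cup A_c,\qquad D_c=\sum_{a\in U_c}a-c(2c+1)\ge0 .$$
Summation by parts shows that the squared orbital indices add up to a constant minus $2\sum_cD_c$. The term therefore has coefficient $\pm\epsilon^{2\sum_cD_c}$. The root term, with all $D_c=0$, is the pattern $011\,011\dots$, and we normalize it to one.

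Let $X=\{c:D_c>0\}$. This set can be read off from the occupations. For any $2c$ electrons, the sum of their labels $a$ and the sum of their triplet labels are each at least their values for the first $2c$ electrons of the root. So the $2c$ lowest occupied positions have the root sum exactly when $D_c=0$. It follows that $\Psi=\sum_X\Psi_X$, where different $\Psi_X$ contain disjoint sets of occupation patterns.

If $c\notin X$, the first $c$ triplets lie in orbitals up to $3c$, and the rest lie in orbitals from $3c+2$ on. A triplet not adjacent to $X$ thus keeps its root position. There are at most $2|X|$ doubly occupied orbitals, and each increases the norm of a term by at most a factor $\sqrt2$.

The sets $U_c$ determine $A$. The number of choices of $U_c$ with $D_c=k$ is at most the number of partitions of $k$, which is at most $2^k$. Consequently
$$\|\Psi_X\|\le\Bigl(2\sum_{k\ge1}(2\epsilon^2)^k\Bigr)^{|X|}\le(8\epsilon^2)^{|X|}.$$
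Since $\|\Psi\|\ge1$, this gives $\langle e^{|X|}\rangle\le(1+64e\,\epsilon^4)^n$. By Jensen's inequality,
$$\langle|X|\rangle\le C\epsilon^4n .$$

Neither $\mathcal T_1$ nor $\mathcal G$ connects different $\Psi_X$. In $\Psi_X$, a segment that $X$ does not touch is exactly in its chain ground state. At most $2|X|$ segments are touched. Therefore
$$\langle\mathcal T_1\rangle\le n+C\langle|X|\rangle,\qquad \langle\mathcal G\rangle\le nf+C\bigl(n/b+b\langle|X|\rangle+b\bigr).$$
Choosing $b\approx\epsilon^{-2}$ and using (10) proves the upper half of (9).

*The magnetization curve.* Use a ground state at $h$ as a trial state at $h'$. By (9), its limiting polarization obeys
$$f(h')\le f(h)+(h'-h)(1-p),\qquad 0\le h'\le5 . \tag{14}$$
Thus $p$ is the magnetization of the spin chain wherever the concave function $f$ is differentiable. The remaining assertions follow from four properties of the chain.

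(a) Since $\mathbf S_i\cdot(\mathbf S_{i-1}+\mathbf S_{i+1})\ge-3$, we have $f(0)\ge3/2$. Also $f\le4$. Setting $h'=0$ in (14) gives $p\ge1-5/(2h)$.

(b) At $h=4$, the bond operator $g=\mathbf S\cdot\mathbf S'+3-2S^z-2S'^z$ is nonnegative. Its kernel is spanned by $|1,1\rangle$ and $|1,0\rangle-|0,1\rangle$. Hence $f=4$ for $h\ge4$, and $p=1$ for $h>4$. For $h<4$, a canted Néel product state gives $f\le4-(4-h)^2/8$. Setting $h'=4$ gives $p\le(4+h)/8$.

(c) Consider a zero mode of $\sum g$ on $k$ consecutive sites. It has no amplitude for two reversed spins on the same or adjacent sites. Its amplitude merely changes sign when a reversed spin hops. So it contains at most one reversed spin, and for some $\gamma_k>0$,
$$\sum g\ge\gamma_k\Bigl(\sum(1-S^z)-1\Bigr).$$
Summing over disjoint segments gives $f(4-\delta)\ge4-\delta/k$ for $0<\delta\le\gamma_k$. Since $k$ is arbitrary, the left derivative of $f$ at $4$ vanishes. Thus $p(4)=1$, and $p\to1$ as $h\uparrow4$.

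(d) We use Gaussian domination [18]: on an even ring, a uniform field $h$ lowers the ground state energy of $\sum\mathbf S_i\cdot\mathbf S_{i+1}$ by at most $h^2/8$ per site. With spin-reversal symmetry, this gives $f(0)+h-h^2/8\le f(h)\le f(0)+h$. For $h\le2$, setting $h'=2h$ gives $p\le h/2$. For larger $h$ that bound is trivial. ∎

## 4. A Ferromagnet without Zeeman Energy

The flux-trading picture might suggest that a singlet always appears as $E_Z\to0$. In fact some condition on the interaction, such as the one in Theorem 1, is necessary. We return to the tori of Section 2 and add a third pseudopotential.

**Theorem 3.** *Let $H_{\rm int}=V_0P_0+V_1P_1+V_2P_2$, with nonnegative coefficients and $V_1>0$. If $V_2\le V_1/7$, then $\liminf E_s>0$. If $V_2\ge V_1/2$ and $V_0\ge5V_1/2$, then $E_s\to0$.*

Even pseudopotentials do not act on polarized electrons. The Laughlin state of holes is a zero mode of $H_{\rm holes}$, so $E(0)=NV_1$ in both cases.

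*Small $V_2$.* Consider a potential concentrated on the ring $r^2/4=x=2/7$, normalized to have pseudopotentials $V_1x^{m-1}/m!$. For $m\ge1$ these dominate those of $H_{\rm int}$, and the textured state does not feel $m=0$. For this potential,
$$I(\tfrac13)=4\pi V_1\,\frac{e^x-e^{-x/3}}{x}<4\pi V_1\times1.476 .$$
Equation (6) gives $E(N/2)<0.994\,NV_1$, as required.

*Large $V_2$.* Let $\hat n(\mathbf r)$ count the electrons of either spin in the orbitals of angular momentum $0$ and $1$ about $\mathbf r$. In the basis $|{\rm relative},{\rm center\ of\ mass}\rangle$, the orbital states of a pair in these two orbitals are
$$|0,0\rangle,\qquad|0,1\rangle,\qquad|1,0\rangle,\qquad\bigl(|0,2\rangle-|2,0\rangle\bigr)/\sqrt2 .$$
Integrating over translations with the measure $d^2r/2\pi$ replaces a center-of-mass operator $|i\rangle\langle j|$ by $\delta_{ij}/2$. The integral of $\hat n(\hat n-1)/2$ is therefore $\frac54P_0+\frac12P_1+\frac14P_2$, while the integral of $\hat n$ is $2N$. Since $\hat n$ has integer eigenvalues,
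$$0\le\int(\hat n-1)(\hat n-2)\,\frac{d^2r}{2\pi}=\tfrac52P_0+P_1+\tfrac12P_2-4N+2M .$$
On the torus this identity holds up to exponentially small terms in operator norm. At $\nu=2/3$ it gives $H_{\rm int}\ge NV_1-o(1)=E(0)-o(1)$. ∎

## 5. Discussion

We have shown that short-range repulsion produces a spin transition at $\nu=2/3$ in two dimensions, and we have bounded its location from both sides. By particle-hole conjugation, the same holds at $\nu=4/3$. On thin cylinders we have identified the limiting magnetization curve of the hard-core model. It passes through a partially polarized regime and reaches saturation continuously, as in the second scenario of [3].

This also shows that flux trading need not preserve the character of the transition. Consider the two crossing levels at $\nu=2$ with a contact repulsion. Their mutual interaction is nonnegative and vanishes when either level is empty, and all other terms are linear in $N_\downarrow$. The polarization of that model makes a single jump at any circumference. The corresponding hard-core electrons at $\nu=2/3$ do not.

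Several questions remain open. The textured state is only a variational device, and we have not shown that the two-dimensional ground state at $E_Z=0$ is a singlet. Theorem 1 does not cover the unscreened Coulomb force. Theorem 2 proves continuity at saturation only in the limit $\epsilon\to0$, and it does not fix the order of the transition in the plane. It is therefore compatible with the first-order transition found numerically for Coulomb forces at $L=14$ [6]. If the hard-core model also makes a direct jump on wide cylinders, then its partially polarized regime must disappear at some finite circumference. Following that regime as $L$ increases would be a useful test of the reported half-polarized state.
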